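# A product law for mean, covariance and principal component estimation in functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the mean and covariance functions from $n$ random curves or images, each observed with noise at $m$ random points. The sample paths lie in a general class that need not be convex, so each subject may have its own jumps or edges. We show that the cost of discrete sampling is a product of two rates, one in $m$ and one in $n$, governed by the entropy and the local linear widths of the class. For smoothness classes the two exponents coincide and the familiar rate in $nm$ is recovered. In general they differ. For images with smooth edges we prove that the product rate is minimax for the mean, the covariance and the leading principal component. We also prove that pooling the data and averaging smoothed curves, however implemented, both lose a power of the sample size. Under an entropy condition alone, principal component analysis is asymptotically as accurate as with complete data whenever a single curve can be recovered with error $o(n^{-1/4})$. The exponent $1/4$ is the best possible.

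*Key words and phrases.* Functional data analysis, Kolmogorov width, metric entropy, minimax rate, phase transition, principal components.

## 1. Introduction

Most analyses of functional and longitudinal data begin with the mean function, the covariance function and functional principal component analysis (FPCA). When each of $n$ curves is seen only at $m$ noisy points, there are two standard ways to proceed. One can smooth each curve and treat the results as complete data [Hall, Müller and Wang (2006), Zhang and Chen (2007)]. Or one can pool all measurements and smooth the resulting scatterplot [Yao, Müller and Wang (2005)].

Li and Hsing (2010) analyzed pooled local-linear smoothers for all relative sizes of $m$ and $n$. For twice differentiable targets they obtained root-$n$ rates, up to a logarithm, once $m$ reaches the order $n^{1/4}$. Cai and Yuan (2011) showed that for paths with $\alpha$ derivatives, pooling attains the minimax squared $L^2$ risk for the mean, which is
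$$
n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}. \tag{1.1}
$$
This picture has been refined and extended by Zhang and Wang (2016), Yan, Yao and Zhou (2025), Gupta and Sriperumbudur (2026) and Yan and Yao (2026), among others. Apart from the term $n^{-1}$, the rate for the mean in this literature depends only on the total number $nm$ of measurements. Knowing which measurements share a subject can improve constants [Lin and Carroll (2000), Wang (2003)], but it does not improve rates.

These results either restrict the mean and covariance directly, or put a convex constraint on the paths, which the mean inherits. Many samples are of another kind: each subject has a change point, an edge or a direction of variation of its own. The class of paths is then not convex, and an average of curves can be far more complex than any one of them. To our knowledge, it has not been determined in this situation what the best rate is, which method attains it, or how large $m$ must be for the data to count as dense.

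This paper addresses those questions. Let $\delta_m$ be the error with which one curve can be recovered from $m$ points. For general classes of paths we obtain the risk bound
$$
n^{-1}+\delta_m^2\,n^{-\gamma}, \tag{1.2}
$$
where $\gamma>1/2$ depends on the local geometry of the class. Formula (1.1) is the special case in which the exponents of $m$ and $n$ agree. For planar images with twice differentiable edges, the minimax risk is $n^{-1}+m^{-2/3}n^{-5/9}$. Pooling cannot beat $(nm)^{-5/9}$, and averaging smoothed images cannot beat $m^{-2/3}n^{-1/3}$. The estimator that attains (1.2) uses both strategies in turn.

Section 2 describes the model and the estimators. Section 3 gives the general theory. Section 4 treats two examples and gives the lower bounds. All proofs are in Section 5.

## 2. Model and methodology

Let $(\mathcal T,\nu)$ be a probability space, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu)$ or $L^2(\nu\otimes\nu)$. Let $X$ be a measurable process with paths in a class $\mathcal F$, mean $\mu$ and covariance $R$. We observe
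$$
Y_{ij}=X_i(T_{ij})+U_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,m .
$$
The $X_i$ are copies of $X$, the $T_{ij}$ have law $\nu$, the $U_{ij}$ are centered with variance at most $\sigma^2$, and all are independent. Put $N=nm$, $L_N=\log(2N)$ and $v=1+\sigma^2$. The *entropy* of a set at radius $t$ is the logarithm of the least number of balls of radius $t$ that cover it.

Write $f^{\otimes1}=f$ and $f^{\otimes2}(s,t)=f(s)f(t)$. For $r=1,2$ and $m\ge r$ we estimate $\theta_r=n^{-1}\sum_iX_i^{\otimes r}$. Thus $\bar X=\theta_1$ and $\bar R=\theta_2-\bar X^{\otimes2}$ are the estimators one would use with complete data. The procedure has three steps.

*Step 1: choose a subspace for each subject.* The first $m_0=\lfloor m/3\rfloor$ observations of subject $i$ are its pilot data. Use them to select, from a finite list, a linear space $V_i\subset L^2(\nu)$ with orthonormal basis $(e_{ia})$. For $r=1$ put $W_i=V_i$. For $r=2$ let $W_i$ be spanned by some of the products $e_{ia}\otimes e_{ib}$. Let $\Pi_i$ be the orthogonal projection on $W_i$, and let
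$$
Z_i=(I-\Pi_i)X_i^{\otimes r}
$$
be the residual. The pilot data also select a subset $\mathcal Z_i$ of the unit ball that is meant to contain $Z_i$. By default, $\mathcal Z_i=\{(I-\Pi_i)f^{\otimes r}:f\in\mathcal F\}$.

*Step 2: average unbiased fits.* Use the other $m_1=m-m_0$ observations to estimate the coefficients of $\Pi_iX_i^{\otimes r}$ by
$$
\frac1{m_1}\sum_{j}Y_{ij}e_{ia}(T_{ij})\qquad\text{or}\qquad\frac1{m_1(m_1-1)}\sum_{j\ne l}Y_{ij}Y_{il}\,e_{ia}(T_{ij})e_{ib}(T_{il}).
$$
Let $\hat B$ be the average of the $n$ resulting functions.

*Step 3: project on a pooled confidence set.* For a test function $a\neq0$, let $\xi_1,\dots,\xi_M$ be the following variables, formed from all non-pilot data. If $r=1$ they are the $Y_{ij}a(T_{ij})$. If $r=2$ they are the $Y_{ij}Y_{il}a(T_{ij},T_{il})$ over $\lfloor m_1/2\rfloor$ disjoint pairs per subject. In both cases $M\ge N/6$. Following Catoni (2012), put $\varrho(w)=\operatorname{sign}(w)\log(1+|w|+w^2/2)$ and
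$$
\hat L(a,x)=\frac1{M\lambda}\sum_{l=1}^M\varrho(\lambda\xi_l),\qquad\lambda=\Big(\frac{2x}{Mv^r\|a\|^2}\Big)^{1/2},
$$
with $\hat L(0,x)=0$.

Fix $\eta\in[1/N,1]$ and a nonincreasing function $H$ that bounds the entropy of every $\mathcal Z_i$ at all radii $t\ge\eta$. Let $t_k=2^{-k}$, and let $k_*$ be the largest $k$ with $t_k\ge\eta$. For $0\le k\le k_*$, let $\mathcal N_{ik}$ be the centers of a minimal $t_k$-cover of $\mathcal Z_i$. Let $\mathcal A_k$ be the union over $i$ of the sets $\mathcal N_{ik}$ and, if $k\ge1$, of the difference sets $\mathcal N_{ik}-\mathcal N_{i,k-1}$. With $x_k=2H(t_k)+4L_N$, define
$$
\mathcal C=\Big\{g:\ \|g\|\le1,\ \ |\langle g,a\rangle-\hat L(a,x_k)|\le\|a\|\big(2v^rx_k/M\big)^{1/2}\ \text{ for all }k\le k_*,\ a\in\mathcal A_k\Big\}.
$$
The estimator $\hat\theta_r$ is the projection of $\hat B$ on the closed convex set $\mathcal C$, or $0$ if $\mathcal C$ is empty. We set $\hat\mu=\hat\theta_1$, and let $\hat R$ be the symmetric nonnegative definite kernel nearest to $\hat\theta_2-\hat\mu^{\otimes2}$.

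Step 2 undersmooths each curve, but only in the directions that its pilot data leave uncertain. Step 3 removes most of the remaining bias by pooling. Estimation through simultaneous linear constraints goes back to Nemirovski (1985). Approximating a nonlinear family by local linear spaces is a known device in the study of convex hulls; see Siegel and Xu (2024). The contributions of this paper are:

(a) risk bounds for general classes of paths, for all $n$ and $m$, with only two moments for the noise;

(b) an exact minimax rate in which $n$ and $m$ have different exponents;

(c) lower bounds that cover every pooled estimator and every average of smoothed curves.

## 3. Asymptotic theory

We use the following conditions.

**(C1)** Every $f\in\mathcal F$ satisfies $|f|\le1$. The class $\mathcal F$, the design law $\nu$ and the bound $\sigma$ are known.

**(C2)** For some $0<p<2$ and $A<\infty$, the entropy of $\mathcal F$ at every radius $t>0$ is at most $At^{-p}$.

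**(C3)** There is $\kappa\ge p$ with the following property. For each $f_0\in\mathcal F$, $0<\delta\le2$ and $u\ge1$, some linear space of dimension at most $A\delta^{-p}u^{\kappa}$ approximates every $f\in\mathcal F$ with $\|f-f_0\|\le\delta$ to within $\delta/u$.

Condition (C3) bounds the Kolmogorov widths of small neighborhoods in $\mathcal F$. The linear space may depend on $f_0$. Define
$$
\delta_m=m^{-1/(2+p)},\qquad\gamma=\frac{\kappa+2-p}{2\kappa+2-p}.
$$
Under (C2), $\delta_m$ is the usual rate for recovering one curve. Constants $C,c>0$ never depend on $n$, $m$ or the law of $X$. Bounds on $\hat\theta_r-\theta_r$ and $\hat R-\bar R$ hold for arbitrary fixed curves $X_1,\dots,X_n\in\mathcal F$. Since $\mathbb E\|\bar X-\mu\|^2+\mathbb E\|\bar R-R\|^2\le C/n$, adding $C/n$ converts them into bounds for $\mu$ and $R$.

### 3.1. A general risk bound

The first result applies to any rule for Step 1. Put
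$$
J(\epsilon)=\int_0^\epsilon\{H(t\vee\eta)+L_N\}^{1/2}\,dt .
$$

**Theorem 3.1.** *Assume (C1). Suppose that, for all $i$, $\dim V_i\le D$, $\dim W_i\le D'$, $\mathbb E\|Z_i\|^2\le\epsilon^2$ and $\mathbb P(Z_i\notin\mathcal Z_i)\le\eta^2$. Then, with $C$ depending only on $\sigma$,*
$$
\mathbb E\|\hat\theta_r-\theta_r\|^2\le C\Big\{\frac D{N}+(r-1)\frac{D'}{nm^2}+\eta^2+\frac{J(\epsilon)}{\sqrt N}\Big\}.
$$

Without Step 3, the last two terms would be replaced by the squared bias $\epsilon^2$.

### 3.2. Convergence rates in mean and covariance estimation

The choices of $V_i$ and $W_i$ for the next two theorems are given in Section 5.2.

**Theorem 3.2.** *Assume (C1) and (C2).*

(a) *If (C3) holds, then $\mathbb E\|\hat\mu-\bar X\|^2\le C\delta_m^2\,n^{-\gamma}$.*

(b) *Without (C3), $\mathbb E\|\hat\mu-\bar X\|^2\le C\delta_m^2\,n^{-1/2}(1+\delta_m^p\log n)^{1/2}$.*

**Theorem 3.3.** *Assume (C1), (C2) and $m\ge2$.*

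(a) *If (C3) holds, then $\mathbb E\|\hat R-\bar R\|^2\le C\delta_m^2\,n^{-\gamma}(1+\delta_m^2\log n)$.*

(b) *Without (C3), $\mathbb E\|\hat R-\bar R\|^2\le C\delta_m^2\,n^{-1/2}(1+\delta_m^p\log n)^{1/2}$.*

**Discussion.**

1. A Hölder ball of order $\alpha>d/2$ on $[0,1]^d$ satisfies (C2) and (C3) with $\kappa=p=d/\alpha$. Then $\gamma=2/(2+p)$, and Theorem 3.2(a) gives the rate of Cai and Yuan (2011).

2. The difference $2/(2+p)-\gamma$ has the sign of $(2-p)(\kappa-p)$. When $\kappa>p$, the bound therefore falls faster in $m$ than in $n$, until the term $n^{-1}$ takes over.

3. The loss is $L^2$ rather than uniform. The mean can have a jump at an unknown location in our examples, so uniform consistency is not possible.

4. The estimators are not adaptive to $\mathcal F$, and $\nu$ is assumed known. The set $\mathcal C$ may have exponentially many constraints, and we make no claim of computational efficiency.

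### 3.3. Convergence rates in FPCA

Let $(\omega_j,\psi_j)$, $(\bar\omega_j,\bar\psi_j)$ and $(\hat\omega_j,\hat\psi_j)$ be the ordered eigenpairs of $R$, $\bar R$ and $\hat R$. Eigenfunctions are compared up to sign. Fix $j$ such that $\omega_j>0$ is simple, and let $g_j$ be its distance from the rest of the spectrum.

**Corollary 3.4.** *Assume (C1), (C2) and $m\ge 2$, and let $e_{n,m}$ be the applicable bound in Theorem 3.3. Then*
$$
\mathbb E(\hat\omega_j-\omega_j)^2+g_j^2\,\mathbb E\|\hat\psi_j-\psi_j\|^2\le C(n^{-1}+e_{n,m}).
$$
*Suppose further that the law of $X$ is fixed, $n\to\infty$, and either*

(a) *(C3) holds and $m\gg n^{(1-\gamma)(2+p)/2}$, or*

(b) *$\delta_m=o(n^{-1/4})$.*

*Then $\|\hat\mu-\bar X\|$, $\|\hat R-\bar R\|$, $\hat\omega_j-\bar\omega_j$ and $\|\hat\psi_j-\bar\psi_j\|$ are all $o_P(n^{-1/2})$.*

**Discussion.**

1. In either case, the root-$n$ limit theory for completely observed curves applies unchanged to the new estimators.

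2. Case (b) needs only the entropy bound. For example, let $X_i(t)=h_i(\vartheta_i^\top t)$ on $[0,1]^d$, with subject-specific unit vectors $\vartheta_i$ and links $h_i$ in a $C^2$ ball. Then $p=1/2$, so $m\gg n^{5/8}$ suffices in every fixed dimension. The threshold for general twice differentiable paths is $n^{d/4}$.

## 4. Examples and lower bounds

In this section $\nu$ is Lebesgue measure and the errors are $N(0,\sigma^2)$ with $\sigma>0$. Risk means expected squared $L^2$ error.

### 4.1. Images with edges

Let $d\ge2$ and $\beta>d-1$. Let $\mathcal E$ consist of the images
$$
f_g(x,y)=I\{y\le g(x)\},\qquad(x,y)\in[0,1]^{d-1}\times[0,1],
$$
where $g:[0,1]^{d-1}\to[0,1]$ ranges over the unit ball of the Hölder space $C^\beta$. These are the boundary fragments of Korostelev and Tsybakov (1993). Here $\mu$ is the coverage function of a random set. Define
$$
\rho(n,m)=\inf_{\tilde\mu}\ \sup_{X_1,\dots,X_n\in\mathcal E}\mathbb E\|\tilde\mu-\bar X\|^2 .
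$$

**Theorem 4.1.** *The class $\mathcal E$ satisfies (C2) and (C3) with $p=2(d-1)/\beta$ and $\kappa=2d$, so that*
$$
\delta_m^2=m^{-\beta/(\beta+d-1)},\qquad\gamma=\frac{d+1-p/2}{2d+1-p/2}.
$$

(a) *For all $n,m\ge1$,*
$$
\rho(n,m)\asymp\delta_m^2\,n^{-\gamma}\asymp\rho(1,m)\,\rho(n,1).
$$

(b) *The minimax risk for $\mu$ over all laws on $\mathcal E$ is of order $n^{-1}+\delta_m^2n^{-\gamma}$.*

(c) *The same lower bound holds for $R$, and for $\psi_1$ over laws with $\omega_1-\omega_2\ge1/32$. It is attained whenever $m\ge2\vee(\log n)^{1+p/2}$.*

Part (a) is the product law in exact form. The first factor is the risk with one image, and the second is the risk with one pixel per image.

We next turn to the two standard strategies. An estimator is *additive* if it equals $n^{-1}\sum_i\Phi\{(T_{ij},Y_{ij})_{j\le m}\}$ for some map $\Phi$ into $L^2$. The map may be nonlinear and may depend on $n$ and $m$, so any amount of undersmoothing is allowed. An estimator is *pooled* if it depends only on the unordered collection of all pairs $(T_{ij},Y_{ij})$. For pooled estimators we let the numbers of observations per subject be independent Poisson$(m)$ variables.

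**Theorem 4.2.** *Consider estimation of $\mu$ over all laws on $\mathcal E$.*

(a) *Every additive estimator has maximal risk at least $c\{n^{-1}+\delta_m^2n^{-1/(d+1)}\}$.*

(b) *Under Poisson sampling, every pooled estimator has maximal risk at least $c\{n^{-1}+(nm)^{-\gamma}\}$, while the risk $C\{n^{-1}+\delta_m^2n^{-\gamma}\}$ remains attainable.*

### 4.2. Smooth curves with one jump

Let $\mathcal J$ consist of the functions $f(t)=g(t)+aI\{t\le\tau\}$ on $[0,1]$ with $|f|,|g'|,|g''|\le1$, $|a|\ge1/2$ and $\tau\in[1/4,3/4]$. The next result applies Theorem 3.1 directly.

**Theorem 4.3.** *Put $e=(nm)^{-4/5}+n^{-2/3}m^{-1}L_N^{2/3}$. For the class $\mathcal J$ and a suitable Step 1,*
$$
\mathbb E\|\hat\mu-\bar X\|^2\le Ce,\qquad\mathbb E\|\hat R-\bar R\|^2\le Ce(1+ne),
$$
*the second bound for $m\ge2$. The lower bounds in Theorems 4.1(b), 4.1(c) and 4.2 hold for $\mathcal J$ with $d=1$, $\delta_m^2=1/m$ and $\gamma=2/3$.*

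**Discussion.**

1. The table gives the order of $m$ at which the mean becomes root-$n$ estimable. The first row is classical. In the other two rows, the optimal threshold is also the threshold for $R$ and $\psi_1$.

| Paths | Optimal | Pooled | Additive |
|---|---|---|---|
| Twice differentiable curves | $n^{1/4}$ | $n^{1/4}$ | $n^{1/4}$ |
| The same with one jump | $n^{1/3}$, up to a logarithm | at least $n^{1/2}$ | at least $n^{1/2}$ |
| Planar images, $C^2$ edges | $n^{2/3}$ | at least $n^{4/5}$ | at least $n$ |

2. Fix $p\in(0,2)$ and take $\beta=2(d-1)/p$. By Theorem 4.1, root-$n$ estimation requires $\delta_m=O(n^{-d/(4d+2-p)})$. Letting $d\to\infty$ shows that the exponent $1/4$ in Corollary 3.4(b) cannot be lowered. For additive estimators, Theorem 4.2(a) shows in the same way that no exponent below $1/2$ suffices.

3. Theorem 3.2(a) is thus sharp for every $p\in(0,2)$ and $\kappa\in\{p,4,6,8,\dots\}$. We do not claim that it is sharp for each individual class satisfying (C2) and (C3).

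## 5. Proofs

### 5.1. Proof of Theorem 3.1

**Lemma 1** [Catoni (2012)]. *Let $\xi_1,\dots,\xi_M$ be independent with $\mathbb E\xi_l^2\le s^2$, and let $\lambda=\{2x/(Ms^2)\}^{1/2}$. With probability at least $1-2e^{-x}$,*
$$
\Big|\frac1{M\lambda}\sum_l\varrho(\lambda\xi_l)-\frac1M\sum_l\mathbb E\xi_l\Big|\le s(2x/M)^{1/2}.
$$

*Proof.* Since $e^{\pm\varrho(w)}\le1\pm w+w^2/2$, we have
$$
\mathbb E\exp\Big[\pm\sum_l\{\varrho(\lambda\xi_l)-\lambda\mathbb E\xi_l\}\Big]\le\exp(M\lambda^2s^2/2).
$$
Markov's inequality bounds the deviation by $\lambda s^2/2+x/(M\lambda)=s(2x/M)^{1/2}$. ∎

*Proof of Theorem 3.1.* Condition on the curves and the pilot data. The sets $\mathcal A_k$ are then fixed, with $|\mathcal A_k|\le2ne^{2H(t_k)}$. For each $a$, the $\xi_l$ are independent, $\mathbb E\xi_l^2\le v^r\|a\|^2$, and their means average to $\langle\theta_r,a\rangle$. By Lemma 1,
$$
\mathbb P(\theta_r\notin\mathcal C)\le4n(k_*+1)(2N)^{-4}\le N^{-2}.
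$$
Put $\Delta=\hat\theta_r-\theta_r$. Since $\|\Delta\|\le2$, the event $\theta_r\notin\mathcal C$ contributes at most $4\eta^2$ to the risk.

Suppose now that $\theta_r\in\mathcal C$. Then $|\langle\Delta,a\rangle|\le C\|a\|(x_k/N)^{1/2}$ for $a\in\mathcal A_k$. We claim that
$$
|\langle\Delta,z\rangle|\le2\eta\|\Delta\|+CJ(\|z\|)/\sqrt N,\qquad z\in\mathcal Z_i. \tag{5.1}
$$
This is clear if $\|z\|\le2\eta$. Otherwise let $k_0\le k_*$ be the smallest $k$ with $t_k\le\|z\|$, and choose $z_k\in\mathcal N_{ik}$ within $t_k$ of $z$. Write
$$
z=z_{k_0}+\sum_{k_0<k\le k_*}(z_k-z_{k-1})+(z-z_{k_*}).
$$
The term of level $k$ lies in $\mathcal A_k$ and has norm at most $3t_k$. The last term has norm at most $2\eta$. Since
$$
t_k\sqrt{x_k}\le4\int_{t_k/2}^{t_k}\{H(t\vee\eta)+L_N\}^{1/2}dt,
$$
summing over $k$ gives (5.1).

Let $B=n^{-1}\sum_i\Pi_iX_i^{\otimes r}$, so that $\theta_r=B+n^{-1}\sum_iZ_i$. Projection on a convex set containing $\theta_r$ gives $\|\Delta\|^2\le\langle\hat B-\theta_r,\Delta\rangle$. By (5.1),
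$$
\|\Delta\|^2\le(\|\hat B-B\|+2\eta)\|\Delta\|+\frac Cn\sum_i\Big\{\frac{J(\|Z_i\|)}{\sqrt N}+I(Z_i\notin\mathcal Z_i)\Big\}. \tag{5.2}
$$

Conditionally, the subjects' fits are independent and unbiased. For $r=1$, each coefficient has variance at most $v/m_1$. For $r=2$, Hoeffding's formula for a $U$-statistic bounds the variance of coefficient $(a,b)$ by
$$
C\{\langle X_i,e_{ia}\rangle^2+\langle X_i,e_{ib}\rangle^2\}/m+C/m^2 .
$$
Summing and using $\sum_a\langle X_i,e_{ia}\rangle^2\le1$, we get
$$
\mathbb E\|\hat B-B\|^2\le C\{D/N+(r-1)D'/(nm^2)\}.
$$
The function $J$ is concave and increasing, so $\mathbb EJ(\|Z_i\|)\le J(\epsilon)$. Solving (5.2) for $\|\Delta\|^2$ and taking expectations completes the proof. ∎

### 5.2. Proofs of Theorems 3.2 and 3.3 and Corollary 3.4

Write $\delta=\delta_m$, so that $\delta^{-p}/m=\delta^2$. We drop the subject index.

**Lemma 2.** *Under (C1) and (C2), there is a pilot estimator $\tilde X$, taking finitely many values in $\mathcal F$, with $\mathbb P(\|\tilde X-X\|>C_0\delta)\le C\delta^4$.*

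*Proof.* The claim is trivial for $m\le2$. Otherwise let $\mathcal N\subset\mathcal F$ be a $\delta$-net with $\log|\mathcal N|\le C\delta^{-p}$. For each normalized difference $a=(f-f')/\|f-f'\|$ of distinct net points, estimate $\langle X,a\rangle$ from the pilot data by Lemma 1, with $x=2\log|\mathcal N|+\delta^{-p}$. Call the estimates $\hat\ell(a)$. All their errors are at most $C\delta$, except with probability $2\exp(-\delta^{-p})\le C\delta^4$.

Let $\tilde X$ minimize $\max_a|\hat\ell(a)-\langle f,a\rangle|$ over $f\in\mathcal N$, and let $f_*\in\mathcal N$ be within $\delta$ of $X$. On the good event,
$$
\|\tilde X-f_*\|\le2\max_a|\hat\ell(a)-\langle f_*,a\rangle|\le C\delta. \qquad\blacksquare
$$

We use the default $\mathcal Z_i$ and $\eta=1/N$. Projections are contractions and $f\mapsto f^{\otimes2}$ is 2-Lipschitz on the unit ball, so we may take $H(t)=Ct^{-p}$. Hence
$$
J(\epsilon)\le C\epsilon^{1-p/2}(1+\epsilon^pL_N)^{1/2}. \tag{5.3}
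$$
The cone of nonnegative definite kernels is closed and convex and contains $\bar R$. Therefore
$$
\|\hat R-\bar R\|\le\|\hat\theta_2-\theta_2\|+2\|\hat\mu-\bar X\|,
$$
and it is enough to bound $\hat\theta_r-\theta_r$.

*Proof of parts (b).* Take $V=\operatorname{span}(\tilde X)$ and $W=\operatorname{span}(\tilde X^{\otimes r})$. Then $D=D'=1$, and $\epsilon=C\delta$ by Lemma 2. We have
$$
\delta^{1-p/2}/\sqrt N=\delta^2/\sqrt n\ge1/N,\qquad\delta^pL_N\le C+\delta^p\log n .
$$
Theorem 3.1 and (5.3) give the result. ∎

*Proof of parts (a).* Let $V^l$ be the sum of the spaces in (C3) with $f_0=\tilde X$, with the two radii $C_0\delta\wedge2$ and $2$, and with $u=1,2,4,\dots,2^l$. These spaces are nested and $\dim V^l\le C\delta^{-p}2^{\kappa l}$. Let $P_l$ be the projection on $V^l$. Then, for all $l\ge0$,
$$
\|X-P_lX\|\le\varsigma\,2^{-l}, \tag{5.4}
$$
where $\varsigma=C_0\delta$ if $\|\tilde X-X\|\le C_0\delta$, and $\varsigma=2$ otherwise. By Lemma 2, $\mathbb E\varsigma^4\le C\delta^4$.

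Let $l_*$ be the least integer such that $u:=2^{l_*}\ge n^{1/(2\kappa+2-p)}$, and take $V=V^{l_*}$. For $r=1$ we have $\epsilon=C\delta/u$. This is bounded by a constant times a negative power of $N$, so $\epsilon^pL_N\le C$. Hence
$$
\frac DN+\frac{J(\epsilon)}{\sqrt N}\le C\delta^2\Big(\frac{u^\kappa}n+\frac{u^{-(1-p/2)}}{\sqrt n}\Big)\le C\delta^2n^{-\gamma}. \tag{5.5}
$$
Since also $\eta^2\le\delta^2n^{-\gamma}$, Theorem 3.2(a) follows.

For $r=2$, take a hyperbolic cross in the manner of Smolyak (1963):
$$
W=\sum_{l=0}^{l_*}V^l\otimes V^{l_*-l}.
$$
It is spanned by products of elements of an orthonormal basis adapted to the nested spaces. Its dimension satisfies $D'\le C(l_*+1)\delta^{-2p}u^\kappa$, so
$$
D'/(nm^2)\le C(l_*+1)\delta^4n^{-\gamma}.
$$
With $P_{-1}=0$, the residual is the orthogonal sum
$$
Z=(X-P_{l_*}X)\otimes X+\sum_{l=0}^{l_*}(P_l-P_{l-1})X\otimes(X-P_{l_*-l}X).
$$
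By (5.4), $\|Z\|^2\le u^{-2}(2\varsigma^2+4l_*\varsigma^4)$. Thus $\epsilon$ exceeds its value for $r=1$ by a factor of at most $C(1+\delta^2l_*)^{1/2}$. By concavity, $J(\epsilon)$ grows by at most the same factor. Since $l_*\le C(1+\log n)$, Theorem 3.3(a) follows from (5.5) and Theorem 3.1. ∎

*Proof of Corollary 3.4.* For nonnegative definite kernels, Lemmas 4.2 and 4.3 of Bosq (2000) give
$$
|\hat\omega_j-\omega_j|\le\|\hat R-R\|,\qquad\|\hat\psi_j-\psi_j\|\le2\sqrt2\,\|\hat R-R\|/g_j .
$$
This proves the first assertion. In cases (a) and (b), the bounds in Theorems 3.2 and 3.3 are $o(1/n)$. Apply the same inequalities with $\bar R$ in place of $R$; its $j$th gap converges to $g_j$ in probability. ∎

### 5.3. Upper bounds in Theorems 4.1–4.3

**Lemma 3.** *The class $\mathcal E$ satisfies (C2) and (C3) with $p=2(d-1)/\beta$ and $\kappa=2d$.*

*Proof.* Put $k=d-1$. Since $\|f_g-f_{g_0}\|^2=\|g-g_0\|_{L^1}$, condition (C2) follows from the classical entropy bound $Ct^{-k/\beta}$ for the Hölder ball.

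For (C3) we may assume $\delta\le1$. Define $h$ by $h^\beta=\delta^2$, and let $\Delta=g-g_0$ with $\|\Delta\|_{L^1}\le h^\beta$. In the measure-preserving coordinates $(x,z)=(x,y-g_0(x))$, the difference $f_g-f_{g_0}$ becomes
$$
F(x,z)=I\{z\le\Delta(x)\}-I\{z\le0\}.
$$
We approximate $F$ by step functions on a graded mesh that does not depend on $\Delta$.

Let $Q$ be a cube of side $b$, and let $A_Q$ be the average of $|\Delta|$ over $Q$. Since $\beta>1$, Taylor's theorem and the equivalence of norms on polynomials give
$$
\sup_Q|\Delta|+b\sup_Q|\nabla\Delta|\le C_1(A_Q+b^\beta). \tag{5.6}
$$
Let $w_j=2^jh$, for $j$ from $0$ up to the first index with $w_j\ge1$. Layer $0$ is $\{|z|\le w_0^\beta\}$, and layer $j\ge1$ is $\{w_{j-1}^\beta<|z|\le w_j^\beta\}$. Choose $c_1\le1/2$ with $C_1c_1^\beta\le2^{-\beta-1}$. For layer $j$, partition $[0,1]^k$ into equal cubes $Q$ with side in $[c_1w_j/2,c_1w_j]$. If $j\ge1$ and the graph of $\Delta$ over $Q$ meets the layer, then (5.6) implies
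$$
w_j^\beta\le CA_Q. \tag{5.7}
$$

Put $\vartheta_j=c_2u^{-2}2^{-jk/(2d)}$, with $c_2\le1$. Divide each side of each $Q$ into $\lceil1/\vartheta_j\rceil$ equal parts. Do the same to the positive and negative $z$-ranges of layer $j$. The total number of boxes is at most
$$
C\sum_jw_j^{-k}\vartheta_j^{-d}\le Cc_2^{-d}h^{-k}u^{2d}=Cc_2^{-d}\delta^{-p}u^{2d}.
$$

The function $F$ is constant on every box that misses the graph of $\Delta$. By (5.6), $\Delta$ oscillates by at most $C\vartheta_j(A_Q+w_j^\beta)$ over a subcube of $Q$. So the boxes of layer $j$ over $Q$ that meet the graph have total volume at most $C\vartheta_j|Q|(A_Q+w_j^\beta)$. Sum over $Q$, using (5.7) when $j\ge1$ and $w_0=h$ when $j=0$. The result is at most $C\vartheta_jh^\beta$.

Setting $F$ to zero on these boxes therefore gives a step function with squared error at most $Cc_2\delta^2/u^2$. For small $c_2$, the span of $f_{g_0}$ and the indicators of the boxes satisfies (C3). ∎

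The upper bounds in Theorem 4.1 now follow from Section 3. For the attainability claim in Theorem 4.2(b), retain the subjects with at least $\lceil m/2\rceil$ observations, and use that many from each. The number retained is binomial with success probability bounded below, and is independent of the curves. Theorem 3.2(a) applies conditionally on it, and averaging gives the bound.

*Proof of the upper bounds in Theorem 4.3.* We first locate the jump. Let $w=C_2L_N/m$. If $w>1/20$, put $I_i=[0,1]$. Otherwise, for $t\in w\mathbb Z\cap[1/8,7/8]$, consider
$$
d(t)=w^{-1}\Big(\int_{t-w}^t-\int_t^{t+w}\Big)X_i .
$$
Then $|d(t)|\le w$ if $|t-\tau|\ge w$, and $|d(t)|\ge1/4-w$ at the grid point nearest to $\tau$. The test function has squared norm $2/w$. If $C_2$ is large, Lemma 1 with $x=4L_N$ therefore estimates all $d(t)$ from the pilot data to within $1/25$, except with probability $N^{-2}$. Let $I_i$ be the interval of radius $w$ about the maximizer of the absolute estimate. In both cases,
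$$
|I_i|\le CL_N/m,\qquad\mathbb P(\tau\notin I_i)\le N^{-2}.
$$

Let $D_0=\lceil N^{1/5}+n^{1/3}L_N^{2/3}\rceil$, so that $D_0/N\asymp e$. Divide each of $[0,1]$ and $I_i$ into $D_0$ equal cells. Let $V_i$ be the possibly discontinuous piecewise linear functions on the common refinement, and let $P$ be the projection on $V_i$. Take $W_i=V_i\otimes V_i$ for $r=2$. Then $D\le CD_0$ and $D'\le CD_0^2$. Let $\mathcal Z_i$ consist of the residuals of those $f\in\mathcal J$ with $\tau\in I_i$. For such $f$, the function $z=f-Pf$ satisfies
$$
\|z\|^2\le\epsilon_0^2:=C\{D_0^{-4}+L_N/(mD_0)\},
$$
so we may take $\epsilon=C\epsilon_0$.

Moreover, $z$ is within $CD_0^{-2}$ of the two-parameter family $(I-P)aI\{\cdot\le\tau\}$. With $\eta=1\wedge(CD_0^{-2}+N^{-1})$, the set of all such $z$ has entropy $O(L_N)$ at radii $t\ge\eta/4$. For $r=2$ the residual is $z\otimes f+Pf\otimes z$. Cover $z$ at radius $t/4$ and $f$ at radius $t/(4\epsilon_0)$. The entropy of $\mathcal J$ at radius $t$ is $O(t^{-1/2})$, so for both values of $r$ we may take
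$$
H(t)=C\{L_N+(\epsilon_0/t)^{1/2}\}.
$$
Consequently,
$$
\eta^2+\frac{J(\epsilon)}{\sqrt N}\le C\Big(D_0^{-4}+\frac{L_N}N+\frac{L_N}{m\sqrt{nD_0}}\Big)\le\frac{CD_0}N .
$$
Finally, $D'/(nm^2)\le Cne^2$. Apply Theorem 3.1. ∎

### 5.4. Lower bounds in Theorems 4.1–4.3

One family of laws gives all the lower bounds. It perturbs a randomly tilted edge inside thin slabs, and slabs with different orientations are nearly orthogonal, as for curvelets [Candès and Donoho (2004)].

Put $k=d-1$. For $\mathcal J$, take $d=1$, $\beta=1$ and $p=0$, and omit all horizontal variables. In that case $\phi_0=\phi_1=1$ below, and the curves are steps $I\{y\le\tau\}$.

*Construction.* Fix smooth nonzero functions as follows:

- $\phi_0$ is supported in $(0,3)^k$ and equals $1$ on $[1,2]^k$;
- $\phi_1$ is supported in $(0,1)^k$, with $|\phi_1|\le1$;
- $\phi_2$ is the $d$th derivative of a smooth function supported in $(0,1)$, with $|\phi_2'|\le1/2$.

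For $|\vartheta|\le1$, let $\Gamma(\vartheta,\cdot)$ be the inverse of $w\mapsto w-\vartheta\phi_2(w)$. Then $\Gamma$ is smooth, $\Gamma(0,t)=t$, and $\Gamma(\vartheta,\cdot)$ maps $[0,1]$ onto itself.

Let $1/h$ and $K$ be positive integers. Put $\ell=h/(3K)$ and $G=K^\beta$, and let $c_0>0$ be a small constant. Partition $[0,1]^k$ into cubes $Q=x_Q+[0,h]^k$. Over $Q$ use the coordinates
$$
s=(x-x_Q)/\ell,\qquad z=(y-1/2)/(c_0\ell^\beta).
$$
Let $\Lambda$ be the set of indices $\lambda=(Q,a,b,\iota)$, where
$$
a\in\mathbb Z^k\cap[0,K^{\beta-1}]^k,\qquad b\in\{0,\dots,\lfloor G\rfloor-1\},\qquad\iota\in\{K,\dots,2K-1\}^k .
$$

For $\zeta\in\{-1,1\}^\Lambda$, define a law $P_\zeta$ as follows. Independently for each $Q$, draw the latent variables $a$, $b$ and $t\in[0,1]$ independently and uniformly. Let the edge over $Q$ be
$$
z=\phi_0(s/K)(a\cdot s+b+t)+\sum_\iota\big\{\Gamma\big(\zeta_{Q,a,b,\iota}\,\phi_1(s-\iota),t\big)-t\big\}.
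$$
In the original coordinates, the first term is $c_0h^\beta$ times a function of $(x-x_Q)/h$ whose derivatives of each order are uniformly bounded. The other terms have disjoint supports, and each is $c_0\ell^\beta$ times such a function of $s$. All terms vanish near the boundary of $Q$. So for small $c_0$ the image lies in $\mathcal E$, or in $\mathcal J$ when $d=1$. The edge over $Q$ stays in a box
$$
B_Q=Q\times\{|y-1/2|\le Cc_0h^\beta\}\subset\{1/4<y<3/4\}.
$$

Let $\pi$ be the probability of a given pair $(a,b)$. For $\lambda=(Q,a,b,\iota)$, put $w=z-a\cdot s-b$ and define, over $Q$,
$$
S_\lambda=\{s\in\iota+[0,1]^k,\ 0\le w\le1\},\qquad u_\lambda=\phi_1(s-\iota)\phi_2(w),\qquad e_\lambda=u_\lambda/\|u_\lambda\|.
$$
All slabs $S_\lambda$ have volume $|S|=c_0\ell^{k+\beta}$, and $\|u_\lambda\|^2\asymp|S|$.

Let $\zeta^\lambda$ be $\zeta$ with coordinate $\lambda$ flipped. The flip changes $X$ only if the pair $(a,b)$ of $\lambda$ is drawn, and then only on $S_\lambda$. In that case $X=I\{w-\zeta_\lambda u_\lambda\le t\}$ on $S_\lambda$, with conditional mean $1-w+\zeta_\lambda u_\lambda$. Therefore the mean of $P_\zeta$ is
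$$
\mu_\zeta=\mu_0+\pi\sum_\lambda\zeta_\lambda u_\lambda, \tag{5.8}
$$
with $\mu_0$ free of $\zeta$. Since $k/\beta=p/2$, counting gives
$$
\pi\asymp G^{-(d-p/2)},\quad|\Lambda|\asymp h^{-k}G^d,\quad\pi|\Lambda||S|\asymp h^\beta/G,\quad\pi^2|S|\asymp h^{k+\beta}G^{-(2d+1-p/2)}. \tag{5.9}
$$

**Lemma 4.** *For every $f\in L^2$, $\sum_\lambda\langle f,e_\lambda\rangle^2\le C\|f\|^2$.*

*Proof.* Distinct $u_\lambda$ and $u_{\lambda'}$ are orthogonal unless they share $(Q,\iota)$ and have $a\ne a'$. In that case
$$
\langle u_\lambda,u_{\lambda'}\rangle=|S|\int\phi_1^2(s-\iota)\,\Xi\{(a-a')\cdot s+b-b'\}\,ds,\qquad\Xi(t)=\int\phi_2(w)\phi_2(w+t)\,dw .
$$
The function $\Xi$ is the $2d$th derivative of a smooth function supported in $[-1,1]$. Integrating by parts $2d$ times in the direction $a-a'$ bounds the integral by $C|a-a'|^{-2d}$. For given $\lambda$ and $a'$, the integral vanishes for all but $O(|a-a'|)$ values of $b'$. Since $\sum_{a'\ne a}|a-a'|^{1-2d}\le C$, the Gram matrix of the $e_\lambda$ has bounded absolute row sums, and hence bounded norm. ∎

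**Lemma 5.** *Let $q_\zeta$ be the density of one subject's data under $P_\zeta$. If $mh^{k+\beta}\le1$, then*
$$
\int(q_\zeta-q_{\zeta^\lambda})^2/q_\zeta\le Cm\pi^2|S| .
$$

*Proof.* Condition on the design. The density of the responses factorizes over the boxes $B_Q$ and the remaining points. Only the factor for the box $B_Q\supset S_\lambda$ changes. Suppose that this box holds $n_Q$ design points. Its factor $q$ is a mixture of Gaussian densities with means in $\{0,1\}^{n_Q}$.

The flip changes $q$ by $\pi(q'-q'')$, where $q'$ and $q''$ are mixtures of the same kind. The change is zero if no design point falls in $S_\lambda$. By joint convexity of $(q',q)\mapsto\int q'^2/q$, both $\int q'^2/q$ and $\int q''^2/q$ are at most $e^{n_Q/\sigma^2}$. Averaging over the design bounds the left side of the lemma by
$$
2\pi^2\,m|S|\,e^{1/\sigma^2}\big\{1+|B_Q|(e^{1/\sigma^2}-1)\big\}^{m-1}.
$$
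This suffices, because $m|B_Q|\le C$. ∎

We use Assouad's argument in the following form. Suppose that, for all $\zeta$ and $\lambda$, the laws of the full data under $\zeta$ and $\zeta^\lambda$ have Kullback–Leibler divergence at most $C$. Suppose also that a parameter $\theta_\zeta\in L^2$ satisfies
$$
|\langle\theta_\zeta-\theta_{\zeta^\lambda},e_\lambda\rangle|\ge c\pi|S|^{1/2}. \tag{5.10}
$$
Then every estimator satisfies
$$
\max_\zeta\mathbb E_\zeta\|\tilde\theta-\theta_\zeta\|^2\ge c\,\pi^2|\Lambda||S|\asymp h^\beta G^{-(d+1-p/2)}. \tag{5.11}
$$
To see this, apply Lemma 4 to $\tilde\theta-\theta_\zeta$ and average over $\zeta$. For each $\lambda$, pair $\zeta$ with $\zeta^\lambda$. The two error probabilities of any test between them sum to at least $e^{-C}/2$ [Tsybakov (2009), Theorem 2.2], so each $\lambda$ contributes at least $c\pi^2|S|$.

Unless stated otherwise, we take $1/h=\lceil m^{1/(k+\beta)}\rceil$. Then Lemma 5 applies, and $h^\beta\asymp h^{-k}/m\asymp\delta_m^2$.

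*The mean.* Choose $G\asymp n^{1/(2d+1-p/2)}$. By (5.9) and Lemma 5, the divergences are bounded. By (5.8), condition (5.10) holds for $\mu_\zeta$. So (5.11) gives the lower bound $c\delta_m^2n^{-\gamma}$.

For the term $n^{-1}$, let the edge be flat, at height $1/2$ or $1/2+c_0$. Give the second height probability $1/2$ under one law and $1/2+1/(4\sqrt n)$ under the other. The divergence is bounded even for complete data, and the means are at distance of order $n^{-1/2}$. This proves Theorem 4.1(b).

*The sample mean.* Under $P_\zeta$ the curves differ only on $\bigcup_QB_Q$, so $\mathbb E\|\bar X-\mu_\zeta\|^2\le Ch^\beta/n$. Hence
$$
\rho(n,m)\ge c\delta_m^2n^{-\gamma}-C\delta_m^2/n .
$$
As $\gamma<1$, this proves the lower bound in Theorem 4.1(a) for $n\ge n_0$. Averaging estimates from $n_0$ groups of $n$ curves shows that $\rho(n,m)\ge\rho(n_0n,m)$, which extends the bound to all $n$.

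*The covariance.* Replace $X$ by $\varepsilon X$. Here $\varepsilon$ is independent of $X$, and uniform on $\{0,1\}$ for $\mathcal E$ or on $\{-1,1\}$ for $\mathcal J$. The paths stay in the class. The new data can be simulated from the old by multiplying a subject's responses by $\varepsilon$ and adding $N(0,(1-\varepsilon^2)\sigma^2)$ errors. So the divergences do not increase. The new covariance is
$$
R_\zeta=\operatorname{var}(\varepsilon)\,\mu_\zeta^{\otimes2}+E_\zeta,\qquad E_\zeta=\mathbb E(\varepsilon^2)\operatorname{cov}_\zeta(X).
$$
If the first argument lies in $\{y\le1/4\}$, then $R_\zeta$ equals $\operatorname{var}(\varepsilon)\mu_\zeta$ as a function of the second. Averaging over that region turns an estimator of $R$ into one of $\mu_\zeta$, with a constant loss. Both lower bounds for the mean therefore carry over to $R$.

*The leading eigenfunction.* In this part, constants do not depend on $c_0$. By independence across cubes, $E_\zeta$ is supported on $\bigcup_QB_Q\times B_Q$. Its operator norm is thus at most $Cc_0$. Since $1/2\le\|\mu_\zeta\|\le1$, we have $\omega_1-\omega_2\ge1/16-Cc_0\ge1/32$.

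Flipping $\lambda$ changes $\mu_\zeta$ by $\pm\varsigma e_\lambda$, where $\varsigma=2\pi\|u_\lambda\|\le Cc_0^{1/2}$. It changes $E_\zeta$ by at most $C\pi$ pointwise, and only on $(S_\lambda\times B_Q)\cup(B_Q\times S_\lambda)$. That change has norm at most $Cc_0^{1/2}\varsigma$.

Because of the spectral gap, the leading eigenfunction of $\operatorname{var}(\varepsilon)\mu^{\otimes2}+E$ is a smooth function of $(\mu,E)$ in this range, with uniformly bounded first and second derivatives. At $E=0$ it equals $\mu/\|\mu\|$. The flip therefore changes $\langle\psi_1,e_\lambda\rangle$ by
$$
\pm\frac\varsigma{\|\mu_\zeta\|}\Big(1-\frac{\langle\mu_\zeta,e_\lambda\rangle^2}{\|\mu_\zeta\|^2}\Big)+O(c_0^{1/2}\varsigma).
$$
Since $\langle\mu_\zeta,e_\lambda\rangle^2\le|S|\le c_0$, condition (5.10) holds for small $c_0$. All these eigenfunctions are within $O(c_0^{1/2})$ of one fixed function, so measuring loss up to sign affects only constants. Thus (5.11) applies.

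The same calculation applies to the two laws with flat edges. There the strip between the two heights replaces both $S_\lambda$ and $B_Q$, and its normalized indicator replaces $e_\lambda$. This gives the term $n^{-1}$ and completes Theorem 4.1(c).

*Additive estimators.* We use a change-of-expectation inequality in the manner of Derumigny and Schmidt-Hieber (2023). Let $\mathcal R$ be the maximal risk. Considering point masses shows that $\operatorname{bias}(f)=\mathbb E_f\Phi-f$ has squared norm at most $\mathcal R$ for every $f$ in the class. Under every $P_\zeta$ we also have $\mathbb E_\zeta\|\Phi-\mathbb E_\zeta\Phi\|^2\le n\mathcal R$.

Let $\Theta$ denote the latent pairs $(a,b)$ of all cubes, and let $\operatorname{Av}$ denote the average over $\zeta$. Put
$$
F_\lambda(\Theta)=\operatorname{Av}\big[\zeta_\lambda\,\mathbb E_\zeta\{\operatorname{bias}(X)\mid\Theta\}\big].
$$
Bessel's inequality on the cube $\{-1,1\}^\Lambda$ gives $\sum_\lambda\|F_\lambda(\Theta)\|^2\le\mathcal R$. Also, $F_\lambda(\Theta)=0$ unless $\Theta$ selects the pair $(a,b)$ of $\lambda$, which has probability $\pi$. By the Cauchy–Schwarz inequality,
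$$
\sum_\lambda\|\mathbb EF_\lambda\|^2\le\pi\mathcal R .
$$

Suppose that $\mathcal R\le c\pi|\Lambda||S|$ with $c$ small. Then $\|\mathbb EF_\lambda\|\le\pi\|u_\lambda\|/2$ for at least half of the indices. By (5.8),
$$
\operatorname{Av}(\zeta_\lambda\mathbb E_\zeta\Phi)=\pi u_\lambda+\mathbb EF_\lambda .
$$
For those indices, the Cauchy–Schwarz inequality and Lemma 5 yield
$$
\frac{\pi\|u_\lambda\|}2\le\frac12\operatorname{Av}\big|(\mathbb E_\zeta-\mathbb E_{\zeta^\lambda})\langle\Phi,e_\lambda\rangle\big|\le C\big\{m\pi^2|S|\,\operatorname{Av}\operatorname{var}_\zeta\langle\Phi,e_\lambda\rangle\big\}^{1/2}.
$$
Hence $\operatorname{Av}\operatorname{var}_\zeta\langle\Phi,e_\lambda\rangle\ge c/m$. Summing with Lemma 4 gives $n\mathcal R\ge c|\Lambda|/m$. In all cases, then, (5.9) gives
$$
\mathcal R\ge c\min\big(\pi|\Lambda||S|,\ |\Lambda|/N\big)\asymp\delta_m^2\min\big(G^{-1},\ G^d/n\big).
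$$
Take $G\asymp n^{1/(d+1)}$. Together with the general bound $c/n$, this proves Theorem 4.2(a).

*Pooled estimators.* The bound $c/n$ holds even for complete data, so we may assume $N^{-\gamma}\ge1/n$. Take $h=1$ and $G\asymp N^{1/(2d+1-p/2)}$. By (5.9), $N\pi^2|S|\asymp1$ and $\pi/G\asymp N^{-\gamma}$. In particular, $n\pi\ge c$.

Given the curves, the pooled data form a Poisson process with intensity
$$
N\big[\bar X(t)\varphi_1(y)+\{1-\bar X(t)\}\varphi_0(y)\big],
$$
where $\varphi_j$ is the $N(j,\sigma^2)$ density. By convexity, for all $w\in[0,1]$,
$$
\int\frac{(\varphi_1-\varphi_0)^2}{w\varphi_1+(1-w)\varphi_0}\le e^{1/\sigma^2}.
$$
So two such processes, with sample means $\bar X$ and $\bar X'$, have divergence at most $CN\|\bar X-\bar X'\|^2$.

Couple $P_\zeta$ and $P_{\zeta^\lambda}$ by using the same latent variables. Then $\bar X-\bar X'$ vanishes off $S_\lambda$, and is bounded in absolute value by $n^{-1}$ times a Binomial$(n,\pi)$ variable. By joint convexity of the divergence, the unconditional laws of the pooled data have divergence at most
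$$
CN|S|(\pi^2+\pi/n)\le C .
$$
Now (5.11) gives the lower bound $cN^{-\gamma}$. This proves Theorem 4.2(b). The case $d=1$ of the arguments in this subsection gives the lower bounds in Theorem 4.3. ∎

## References

Bosq, D. (2000). *Linear Processes in Function Spaces*. Springer, New York.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. *Ann. Statist.* **39** 2330–2355.

Candès, E. J. and Donoho, D. L. (2004). New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. *Comm. Pure Appl. Math.* **57** 219–266.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: A deviation study. *Ann. Inst. Henri Poincaré Probab. Stat.* **48** 1148–1185.

Derumigny, A. and Schmidt-Hieber, J. (2023). On lower bounds for the bias-variance trade-off. *Ann. Statist.* **51** 1510–1533.

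Gupta, N. and Sriperumbudur, B. K. (2026). Minimax optimal estimation of mean and covariance functions with spectral regularization. arXiv:2603.18311.

Hall, P., Müller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* **34** 1493–1517.

Korostelev, A. P. and Tsybakov, A. B. (1993). *Minimax Theory of Image Reconstruction*. Springer, New York.

Li, Y. and Hsing, T. (2010). Uniform convergence rates for nonparametric regression and principal component analysis in functional/longitudinal data. *Ann. Statist.* **38** 3321–3351.

Lin, X. and Carroll, R. J. (2000). Nonparametric function estimation for clustered data when the predictor is measured without/with error. *J. Amer. Statist. Assoc.* **95** 520–534.

Nemirovski, A. (1985). Nonparametric estimation of smooth regression functions. *Soviet J. Comput. Systems Sci.* **23** 1–11.

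Siegel, J. W. and Xu, J. (2024). Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. *Found. Comput. Math.* **24** 481–537.

Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. *Soviet Math. Dokl.* **4** 240–243.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Wang, N. (2003). Marginal nonparametric kernel regression accounting for within-subject correlation. *Biometrika* **90** 43–52.

Yan, S. and Yao, F. (2026). Functional principal component analysis: Minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yan, S., Yao, F. and Zhou, H. (2025). Deep regression for repeated measurements. *J. Amer. Statist. Assoc.*; arXiv:2302.13908.

Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* **100** 577–590.

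Zhang, J.-T. and Chen, J. (2007). Statistical inferences for functional data. *Ann. Statist.* **35** 1052–1079.

Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. *Ann. Statist.* **44** 2281–2321.
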